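\documentclass[12pt,reqno]{amsart}
\calclayout
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\down}{\downarrow}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ol}{\overline}
\newcommand{\nc}{\langle\!\langle x,y\rangle\!\rangle}

\begin{document}
\title[The full form of Hirose's relation]{The full form of Hirose's relation for finite multiple harmonic $q$-series at roots of unity}
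\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11M32, 11R18, 05A30}
\keywords{finite multiple harmonic $q$-series, roots of unity, Kawashima's relations, multitangent functions, supercongruences}
\begin{abstract}
Maesaka recently showed that finite multiple harmonic $q$-series at roots of unity satisfy a version of Hirose's analogue of the linear part of Kawashima's relations. We extend his theorem to a full family of quadratic relations, valid for arbitrary non-empty indices and modulo every power of the cyclotomic polynomial. These relations are the product formula for cyclotomic multitangent functions, which converge to Bouillot's multitangent functions. As applications, we obtain explicit supercongruences and a cyclotomic version of Bouillot's conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Put $f_k(t)\coloneqq t^{k-1}/(1-t)^k$. Given an integer $N\geq2$ and an index $\bk=(k_1,\dots,k_r)\in(\ZZ_{>0})^r$, of depth $r$ and weight $\wt(\bk)\coloneqq k_1+\dots+k_r$, the finite multiple harmonic $q$-series are
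\[
\ol z_N(\bk;q)\coloneqq\sum_{0<n_1<\cdots<n_r<N}\prod_{j=1}^rf_{k_j}(q^{n_j}),\qquad z_N(\bk;q)\coloneqq(1-q)^{\wt(\bk)}\ol z_N(\bk;q).
\]
We omit $q$ from the notation when $q=\zeta_N\coloneqq e^{2\pi i/N}$. Functions of indices are always extended linearly, and $\{1\}^j$ stands for a string of $j$ ones.

Bachmann, Takeyama, and Tasaka \cite{btt} showed that the reductions of $z_p(\bk)$ modulo $1-\zeta_p$, for primes $p$, form the finite multiple zeta value $\zeta_{\cA}(\bk)$ of Kaneko and Zagier \cite{kz}. They also showed that $z_N(\bk)$ converges as $N\to\infty$. Hirose \cite{h1} identified the limit with the refined symmetric multiple zeta value $\zeta_{\mathcal{RS}}(\bk)$.

Kawashima's relations \cite{k} attach to any two non-empty indices a sequence of relations among multiple zeta values. The first is linear and the others are quadratic. Hirose \cite{h2} found a counterpart of the linear one. Call a non-empty index $\bk$ \emph{bi-admissible} if $k_1,k_r\geq2$, and in that case put
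\[
\bk^\sharp\coloneqq({}_\down\bk_\down)^\vee,\qquad
\Psi_{\bk}(u)\coloneqq\sum_{-\infty<n_1<\cdots<n_r<\infty}\prod_{j=1}^r\frac1{(u+n_j)^{k_j}}.
\]
Here the arrows lower the first and last entries by one, $\vee$ is the Hoffman dual, and $\Psi_{\bk}$ is Bouillot's multitangent function \cite{b}. For all other indices we set $\bk^\sharp\coloneqq0$. Hirose expanded the harmonic product formula $\Psi_{\bk*\bl}=\Psi_{\bk}\Psi_{\bl}$ in powers of $1/(e^{2\pi iu}-1)$ and read off $\zeta_{\mathcal{RS}}((\bk*\bl)^\sharp)=0$ from the first coefficient. He suggested that the higher coefficients might give an analogue of the general form of Kawashima's relations \cite[Remark 14]{h2}.

Maesaka lifted the linear relation to roots of unity, using the variant $*_+$ of the harmonic product that we recall in Section \ref{ss:setup}.

\begin{Thm}[Maesaka {\cite[Theorems 1.2 and 2.5]{m}}]\label{thm:maesaka}
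If $\bk$ and $\bl$ are bi-admissible, then $\ol z_N((\bk*_+\bl)^\sharp)=0$.
\end{Thm}

We extend this theorem in three ways. We obtain the quadratic relations, we remove the condition on the first and last entries, and we work to every order at $q=\zeta_N$, in the spirit of Takeyama and Tasaka \cite{tt}. Put
\[
h\coloneqq q^{-N}-1,\qquad\Lambda_N\coloneqq\QQ(\zeta_N)[[q-\zeta_N]]=\QQ(\zeta_N)[[h]].
\]
An identity in $\Lambda_N$ amounts to a congruence modulo every power of the $N$-th cyclotomic polynomial. Let $\cZ_n$ be the space of sequences $(c_N)_{N\geq2}$ of the form
\[
c_N=\sum_{j\geq0}h^j\sum_{\substack{d\geq0,\ \bn:\,\text{index}\\ d+\wt(\bn)\leq n+j}}\lambda_{j,d,\bn}\,N^d\,\ol z_N(\bn;q)\in\Lambda_N,
\]
where the $\lambda_{j,d,\bn}\in\QQ$ do not depend on $N$. Since $N=2\ol z_N(1)+1$ and $\ol z_N$ respects $*_+$, the value of such a sequence at $q=\zeta_N$ is a fixed $\QQ$-linear combination of the $\ol z_N(\bn)$ with $\wt(\bn)\leq n$. We can now state our main theorem.

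\begin{Thm}\label{thm:main}
There are non-commutative power series $\Omega_N\in\Lambda_N\nc$ without constant term such that the elements $Z_N^{(m)}(\bk)\in\Lambda_N$, defined for $m\geq1$ by
\[
\sum_{\bk\neq\varnothing}Z_N^{(m)}(\bk)\,yx^{k_1-1}\cdots yx^{k_r-1}=\frac{(1+y)^N-1}{N}\,\Omega_N^{m-1},
\]
have the following properties.
\begin{enumerate}
\item[(i)] For all non-empty indices $\bk,\bl$ and all $m\geq1$,
\[
Z_N^{(m)}(\bk*_+\bl)=\sum_{\substack{a+b=m\\a,b\geq1}}Z_N^{(a)}(\bk)Z_N^{(b)}(\bl)+N\sum_{\substack{a+b=m+1\\a,b\geq1}}Z_N^{(a)}(\bk)Z_N^{(b)}(\bl).
\]
\item[(ii)] For every bi-admissible index $\bk$,
\[
\sum_{j\geq0}h^jZ_N^{(2)}(\bk,\{1\}^j)=\ol z_N(\bk^\sharp;q).
\]
\item[(iii)] For all $\bk$ and $m$, the sequence $(Z_N^{(m)}(\bk))_N$ lies in $\cZ_{\wt(\bk)-m}$. Coefficients $\lambda_{j,d,\bn}$ for it can be computed by a recursion that does not depend on $N$.
\end{enumerate}
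\end{Thm}

By (iii), each identity in (i) is a relation among finite multiple harmonic $q$-series that is uniform in $N$. The value $Z_N^{(1)}(\bk)$ is zero unless $\bk=(\{1\}^r)$, so Theorem \ref{thm:maesaka} is the case in which $m=2$, $h=0$, and $\bk,\bl$ are bi-admissible. Our construction also strengthens that theorem in two ways that can be stated without $\Omega_N$.

\begin{Thm}\label{thm:linear}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\bv$ be a $\QQ$-linear combination of products $\bk*_+\bl$ of arbitrary non-empty indices. If only bi-admissible indices have non-zero coefficient in $\bv$, then $\ol z_N(\bv^\sharp)=0$.
\item[(b)] If $\bk$ and $\bl$ are bi-admissible, then
\[
\sum_{j\geq0}(q^{-N}-1)^j\,\ol z_N\bigl(((\bk,\{1\}^j)*_+\bl)^\sharp;q\bigr)=0\quad\text{in }\Lambda_N.
\]
\end{enumerate}
\end{Thm}

The relations in (a) span a strictly larger space than those in Theorem \ref{thm:maesaka}; see Section \ref{sec:linear}. To pass to finite multiple zeta values, put
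\[
\zeta_{\cA}^{(m)}(\bk)\coloneqq\Bigl((1-\zeta_p)^{\wt(\bk)-m}Z_p^{(m)}(\bk)\big|_{q=\zeta_p}\bmod(1-\zeta_p)\Bigr)_p.
\]
By Theorem \ref{thm:main}, this is a $\QQ$-linear combination of finite multiple zeta values of weight $\wt(\bk)-m$, and $\zeta_{\cA}^{(2)}(\bk)=\zeta_{\cA}(\bk^\sharp)$ for bi-admissible $\bk$. We write $\zeta_{<p}(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r<p}n_1^{-k_1}\cdots n_r^{-k_r}$.

\begin{Cor}\label{cor:finite}
For all non-empty indices $\bk,\bl$ and all $m\geq1$,
\[
\zeta_{\cA}^{(m)}(\bk*\bl)=\sum_{\substack{a+b=m\\a,b\geq1}}\zeta_{\cA}^{(a)}(\bk)\zeta_{\cA}^{(b)}(\bl).
\]
If $\bk$ and $\bl$ are bi-admissible, then for every prime $p$,
\[
\sum_{j\geq0}p^j\,\zeta_{<p}\bigl(((\bk,\{1\}^j)*\bl)^\sharp\bigr)=0\quad\text{in }\ZZ_p.
\]
\end{Cor}

Finally, define the \emph{cyclotomic multitangent function} of a non-empty index $\bk$ as the finite sum
\[
\Psi_N(\bk;T)\coloneqq\sum_{m\geq1}Z_N^{(m)}(\bk)\big|_{q=\zeta_N}\,N^mf_m(T).
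\]
At $q=\zeta_N$, Theorem \ref{thm:main} (i) says that $\Psi_N(\bk*_+\bl;T)=\Psi_N(\bk;T)\Psi_N(\bl;T)$. Part (a) below shows that this formula tends to the whole family of relations suggested by Hirose. Part (b) is a cyclotomic version of the conjecture of Bouillot that was proved in \cite{h2}.

\begin{Thm}\label{thm:tangent}
\leavevmode
\begin{enumerate}
\item[(a)] For bi-admissible $\bk$ and $u\in\CC\setminus\ZZ$,
\[
\lim_{N\to\infty}\Bigl(\frac{2\pi i}N\Bigr)^{\wt(\bk)}\Psi_N(\bk;e^{-2\pi iu})=\Psi_{\bk}(u).
\]
\item[(b)] The sequences $(N^d\Psi_N(\bk;T))_N$, with $d\geq0$ and $\bk$ bi-admissible, have the same $\QQ$-span as the sequences $(\ol z_N(\bn)N^mf_m(T))_N$, with $m\geq2$ and $\bn$ arbitrary.
\end{enumerate}
\end{Thm}

We do not obtain a closed formula for the coefficients in Theorem \ref{thm:main} (iii). We also do not decide whether Theorem \ref{thm:main} and the harmonic product generate all relations among the sequences $(\ol z_N(\bk))_N$.

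Our method is to put a $q$-difference equation into a normal form that depends only on $t^N$. The cyclotomic multitangent functions are the entries of its curvature, in the sense of Di Vizio \cite{dv}. Several steps have precedents. Proposition \ref{prop:shape} is modelled on the reduction of multitangent functions in \cite{b,h2}, and the idea of finding $\ol z_N(\bk^\sharp;q)$ at order $t^N$ comes from \cite{m}. In Theorem \ref{thm:main}, part (i) is a compatibility with a harmonic coproduct of the kind studied by Enriquez and Furusho \cite{ef}. Part (ii) resembles the formula of Akagi--Hirose--Yasuda and Jarossay that expresses multiple harmonic sums by $p$-adic multiple zeta values (see \cite{j}). Part (iii) is an analogue of Yasuda's theorem \cite{y} that symmetric multiple zeta values span all multiple zeta values, which Kina \cite{ki} reproved using multitangent functions.

We construct $\Omega_N$ and prove Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:linear} contains the proofs of Theorem \ref{thm:linear} and Corollary \ref{cor:finite}, and Section \ref{sec:tangent} that of Theorem \ref{thm:tangent}.

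\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We abbreviate
\[
\Lambda\coloneqq\Lambda_N,\qquad Q\coloneqq q^N=(1+h)^{-1},\qquad T\coloneqq t^N,\qquad X\coloneqq1+x,\qquad Y\coloneqq1+y,
\]
and write $(s;q)_n\coloneqq\prod_{j=0}^{n-1}(1-sq^j)$. All variables other than $x$ and $y$ are central.

\subsection{Algebraic setup}\label{ss:setup}

Let $\fH$ be the $\QQ$-vector space with the indices as a basis. The product $*_+$ on $\fH$ has unit $\varnothing$ and satisfies
\begin{align*}
(k,\bk)*_+(l,\bl)&=(k,\bk*_+(l,\bl))+(l,(k,\bk)*_+\bl)\\
&\quad+(k+l,\bk*_+\bl)+(k+l-1,\bk*_+\bl).
\end{align*}
The same recursion without its last term defines the harmonic product $*$. Put $w_{\bk}\coloneqq yx^{k_1-1}\cdots yx^{k_r-1}$ and $\overleftarrow{\bk}\coloneqq(k_r,\dots,k_1)$. For bi-admissible $\bk$, the index $\bk^\sharp=(n_1,\dots,n_d)$ is characterized by
\begin{equation}\label{eq:sharp}
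w_{\bk}=y\cdot xy^{n_1-1}\cdots xy^{n_d-1}\cdot x.
\end{equation}
In particular $(2)^\sharp=\varnothing$, and $\sharp$ maps the bi-admissible indices of weight $n+2$ bijectively onto the indices of weight $n$.

For a commutative $\QQ$-algebra $R$, let $W(R)\coloneqq R+yR\nc$. We write $F[v]$ for the coefficient of a word $v$ in a series $F$, and $F[\bk]\coloneqq F[w_{\bk}]$. We call $F\in W(R)$ a \emph{character} if $\bk\mapsto F[\bk]$ is a unital algebra homomorphism for $*_+$. With deconcatenation, $(\fH,*_+)$ is a Hopf algebra \cite{hi}. Hence the map
\[
\Delta F\coloneqq\sum_{\bk,\bl}F[\bk*_+\bl]\,w_{\bk}\otimes w_{\bl}
\]
is multiplicative. The characters are the series with constant term $1$ and $\Delta F=F\otimes F$, and they form a group. The same holds for $*$, in which case we speak of $*$-characters.

Since $f_kf_l=f_{k+l}+f_{k+l-1}$, the series
\[
a(t)\coloneqq1+y(1-tX)^{-1}=1+\sum_{k\geq1}f_k(t)\,yx^{k-1}
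\]
is a character. So is $Y=a(0)$. So is $Y^c$ for any scalar $c$, because the required identities are polynomial in $c$ and hold for positive integers. We put
\[
A(t)\coloneqq a(q^{N-1}t)\cdots a(q^2t)a(qt),\qquad\text{so that}\quad A(1)[\bk]=\ol z_N(\overleftarrow{\bk};q).
\]

\subsection{A normal form}

Let $\cO_0\subset\QQ(\zeta_N)(t)$ be the ring of rational functions whose poles on $\mathbb P^1$ are all $N$-th roots of unity, and let $\cO\coloneqq\cO_0[[h]]$. Since $q=\zeta_N(1+h)^{-1/N}$ and $t\partial_t$ preserves $\cO_0$, Taylor's formula defines an automorphism $g(t)\mapsto g(qt)$ of the $\Lambda$-algebra $\cO$. It is compatible with expansion at $t=0$, and it preserves the values at $0$ and $\infty$.

We call $g\in\cO$ \emph{regular} if none of its coefficients has a pole at $t=1$. If $g(t)$ is regular, then so is $g(Qt)$. The coefficients of $A(t)$ are regular. Set
\[
\cO^+\coloneqq\{g\in\cO\mid g\text{ is regular},\ g(0)=0\},\qquad\cO^{\inv}\coloneqq\{g\in\cO\mid g(\zeta_Nt)=g(t)\}.
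\]
Both are closed under products and under $t\partial_t$, and $\cO^{\inv}$ is stable under $t\mapsto qt$. A regular element of $\cO^{\inv}$ has no poles at all, so it is constant in $t$.

\begin{Lem}\label{lem:additive}
The map $\cO^+\oplus\cO^{\inv}\to\cO$, $(g,c)\mapsto g(qt)-g(t)+c(t)$, is bijective.
\end{Lem}

\begin{proof}
The map is $\Lambda$-linear, and both modules are $h$-adically complete and torsion-free. We may therefore work modulo $h$, with the corresponding subspaces $\cO_0^+$ and $\cO_0^{\inv}$ of $\cO_0$. By subtracting a polynomial in $1/(1-t^N)$ from an element of $\cO_0$, we can remove its pole at $1$ and its value at $0$. Thus $\cO_0=\cO_0^+\oplus\cO_0^{\inv}$. Decomposing $\cO_0$ into eigenspaces for $t\mapsto\zeta_Nt$ shows that $g\mapsto g(\zeta_Nt)-g(t)$ maps $\cO_0/\cO_0^{\inv}$ isomorphically onto a complement of $\cO_0^{\inv}$.
\end{proof}

Let $\delta$ be the derivation with $\delta x=X$ and $\delta y=0$, and put $\cD\coloneqq t\partial_t-\delta$. Then $\cD(tX)=0$, and so $\cD a=0$.

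\begin{Prop}[Normal form]\label{prop:normal}
There is a unique pair $G,C\in W(\cO)$ with constant terms $1$ such that $G[\bk]\in\cO^+$ and $C[\bk]\in\cO^{\inv}$ for all $\bk\neq\varnothing$, and
\begin{equation}\label{eq:normal}
a(t)G(t)=G(qt)C(t).
\end{equation}
Moreover, $G$ and $C$ are characters, and $\cD G=\cD C=0$.
\end{Prop}

\begin{proof}
The coefficient of $w_{\bk}$ in \eqref{eq:normal} expresses $G(qt)[\bk]-G(t)[\bk]+C(t)[\bk]$ in terms of $a$ and of coefficients of $G$ and $C$ of smaller depth. Lemma \ref{lem:additive} therefore gives existence and uniqueness by induction.

The same induction gives uniqueness for series in the $w_{\bk}\otimes w_{\bl}$, with $a$ replaced by $a\otimes a=\Delta a$. Both $(\Delta G,\Delta C)$ and $(G\otimes G,C\otimes C)$ solve that problem, so $G$ and $C$ are characters.

Applying $\cD$ to \eqref{eq:normal} gives $a\,\cD G=(\cD G)(qt)\,C+G(qt)\,\cD C$. The coefficients of $\cD G$ lie in $\cO^+$, those of $\cD C$ lie in $\cO^{\inv}$, and both constant terms are zero. By Lemma \ref{lem:additive} and induction on the depth, all these coefficients vanish.
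\end{proof}

Define a character $\Psi\in W(\cO^{\inv})$ by $\Psi(t)\coloneqq C(q^{N-1}t)\cdots C(qt)C(t)$. Iterating \eqref{eq:normal} gives
\begin{equation}\label{eq:curvature}
A(t)a(t)G(t)=G(Qt)\Psi(t).
\end{equation}
From $G(0)=1$, $a(0)=Y$, and $a(\infty)=1$, we get $C(0)=Y$ and $C(\infty)=1$. Hence $\Psi(0)=Y^N$ and $\Psi(\infty)=1$.

Put $u\coloneqq1-t$ and $\xi\coloneqq xX^{-1}$, so that $1-tX=X(u-\xi)$. A series $E$ with regular coefficients has an expansion $E=\sum_{j\geq0}u^jE_{(j)}$ with $E_{(j)}\in\Lambda\nc$. We set
\[
E^{\mathrm L}\coloneqq\sum_{j\geq0}\xi^jE_{(j)},\qquad E^{\mathrm R}\coloneqq\sum_{j\geq0}E_{(j)}\xi^j,
\]
and define
\[
\Phi\coloneqq G^{\mathrm L},\qquad\Omega\coloneqq\Phi^{-1}\,\frac{X^N-1}N\,\Phi.
\]
Here $\Phi$ is invertible because its constant term is $1$.

\begin{Prop}\label{prop:shape}
We have
\begin{equation}\label{eq:shape}
\begin{aligned}
\Psi&=1+(Y^N-1)\,\Phi^{-1}(1-TX^N)^{-1}\Phi\\
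&=1+\sum_{m\geq1}N^mf_m(T)\,\frac{Y^N-1}N\,\Omega^{m-1}.
\end{aligned}
\end{equation}
\end{Prop}

\begin{proof}
The series $E\coloneqq G(Qt)^{-1}A(t)y$ is regular. By \eqref{eq:curvature}, so is $\Psi-E(1-tX)^{-1}G$. Since $u-\xi$ divides $u^j-\xi^j$, neither $(1-tX)^{-1}(G-\Phi)$ nor $(E-E^{\mathrm R})(1-tX)^{-1}$ contains negative powers of $u$. Thus $\Psi-E^{\mathrm R}(1-tX)^{-1}\Phi$ is regular. In view of
\[
N(1-TX^N)^{-1}=\sum_{\eta^N=1}(1-\eta tX)^{-1},
\]
the series $\Psi-NE^{\mathrm R}(1-TX^N)^{-1}\Phi$ is regular too. Its coefficients lie in $\cO^{\inv}$, so it is constant in $t$. Evaluation at $\infty$ shows that it equals $1$, and evaluation at $0$ then gives $NE^{\mathrm R}\Phi=Y^N-1$. This proves the first equality. The second follows from $(1-TX^N)^{-1}=\sum_{m\geq1}f_m(T)(X^N-1)^{m-1}$.
\end{proof}

\subsection{The coefficient of \texorpdfstring{$t^N$}{t\^{}N}}

Let $s$ be a new variable, and work in $\mathcal R\coloneqq\Lambda[[s-1]]\nc$. Define a continuous $\Lambda[[s-1]]$-linear map $\rho\colon\mathcal R\to\mathcal R$ by $\rho(y^j)=0$ for $j\geq0$ and
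\[
\rho(y^jvy^l)=(s^{-1}-1)^j\bigl((sQ)^{-1}-1\bigr)^l\,v
\]
for every word $v$ that begins and ends with $x$. The resulting sums converge because $s^{-1}-1$ and $(sQ)^{-1}-1$ lie in the maximal ideal of $\Lambda[[s-1]]$. For $F\in\mathcal R$ we have
\begin{equation}\label{eq:rho}
\rho(YF)=s^{-1}\rho(F),\qquad\rho(FY)=(sQ)^{-1}\rho(F).
\end{equation}
Interchanging $x$ and $y$ in $a(t)$ gives the series
\[
b(t)\coloneqq1+x(1-tY)^{-1}=(X-tY)(1-tY)^{-1}.
\]

\begin{Prop}\label{prop:dual}
We have
\[
\rho(\Omega)=\frac{(sq;q)_{N-1}}{1+s+\dots+s^{N-1}}\,b(sq)b(sq^2)\cdots b(sq^{N-1})\,x.
\]
\end{Prop}

\begin{proof}
Expand $C=Y+C_1T+O(T^2)$ at $t=0$. Comparing the coefficients of $T$ in the definition of $\Psi$ and in \eqref{eq:shape}, we find
\[
\sum_{j=0}^{N-1}Q^jY^{N-1-j}C_1Y^j=(Y^N-1)(1+N\Omega).
\]
By \eqref{eq:rho}, this gives
\begin{equation}\label{eq:step1}
s\,\rho(C_1)=(1-s^N)\rho(\Omega).
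\end{equation}

We next compute $\rho(C_1)$. In the rest of the proof, $\equiv$ means congruence modulo the right ideal $(1-sY)\mathcal R$, on which $\rho$ vanishes. Write
\[
H(t)\coloneqq G(t)^{-1}=\sum_{n\geq0}H_nt^n,\qquad H(qt)\,y(1-tX)^{-1}=\sum_{n\geq0}F_nt^n.
\]
Then $F_0=y$. Equation \eqref{eq:normal} reads $H(qt)a(t)=C(t)H(t)$, so for $1\leq n\leq N$,
\begin{equation}\label{eq:FH}
F_n=F_{n-1}X+q^nH_ny,\qquad F_n+q^nH_n=YH_n+\begin{cases}0&(n<N),\\C_1&(n=N).\end{cases}
\end{equation}
For $n<N$, the second equation gives $sF_n\equiv(1-sq^n)H_n$. Inserting this into the first yields $F_n(1-sq^nY)\equiv(1-sq^n)F_{n-1}X$. Define $P_0\coloneqq1$ and $P_n\coloneqq P_{n-1}X(1-sq^nY)^{-1}$ for $0<n<N$. Then
\[
F_{N-1}\equiv(s^{-1}-1)(sq;q)_{N-1}P_{N-1}.
\]
For $n=N$, \eqref{eq:FH} gives $C_1=F_{N-1}X+(QH_NY-YH_N)$, and $\rho$ kills the term in parentheses. Therefore
\begin{equation}\label{eq:step2}
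s\,\rho(C_1)=(1-s)(sq;q)_{N-1}\,\rho(P_{N-1}X).
\end{equation}

It remains to rewrite $\rho(P_{N-1}X)$. Put
\[
P(t)\coloneqq\sum_{n=0}^{N-1}P_nt^n,\qquad e(t)\coloneqq\sum_{n=0}^{N-1}e_nt^n,\qquad e_n\coloneqq\frac{(-1)^nq^{n(n+1)/2}}{(q;q)_n}.
\]
The recursions for $P_n$ and $e_n$ say that
\begin{align*}
P(t)(1-tX)-sP(qt)Y&\equiv-P_{N-1}Xt^N,\\
e(t)-(1-qt)e(qt)&=Qe_{N-1}t^N.
\end{align*}
Hence $B(t)\coloneqq e(t)P(t)=\sum_nB_nt^n$ satisfies
\[
B(t)(1-tX)-s(1-qt)B(qt)Y\equiv(Qe_{N-1}-P_{N-1}X)t^N+O(t^{N+1}).
\]
For $n\geq1$, the coefficient of $t^n$ on the left is $B_n(1-sq^nY)-B_{n-1}(X-sq^nY)$. Since $B_0=1$, the cases $0<n<N$ give $B_{N-1}\equiv b(sq)\cdots b(sq^{N-1})$. In the case $n=N$, we write $X-sQY=x+(1-sQY)$ and apply $\rho$, obtaining
\[
\rho(P_{N-1}X)=\rho(B_{N-1}x)=b(sq)\cdots b(sq^{N-1})x.
\]
The last equality holds because every word on the right begins and ends with $x$. Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves the proposition.
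\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
The element $\kappa\coloneqq(q;q)_{N-1}/N$ lies in $1+h\Lambda$. Thus $c\coloneqq-\log\kappa/\log(1+h)$ lies in $\Lambda$, and we define
\[
\Omega_N\coloneqq Y^{-c}\,\Omega\,Y^c.
\]
By \eqref{eq:shape}, the character $Y^{-c}\Psi Y^c$ sends each non-empty index $\bk$ to the finite sum $\sum_mZ_N^{(m)}(\bk)N^mf_m(T)$. The $f_m(T)$ are linearly independent over $\Lambda$, and $f_af_b=f_{a+b}+f_{a+b-1}$. Comparing the coefficients of $N^mf_m(T)$ in the product formula gives (i).

By \eqref{eq:rho}, we have $\rho(\Omega_N)=Q^{-c}\rho(\Omega)=\kappa^{-1}\rho(\Omega)$. Proposition \ref{prop:dual} then gives
\[
\rho(\Omega_N)\big|_{s=1}=b(q)\cdots b(q^{N-1})x=\sum_{\bn}\ol z_N(\bn;q)\,xy^{n_1-1}\cdots xy^{n_d-1}x.
\]
Let $\bk$ be bi-admissible, and write $w_{\bk}=yv$. By \eqref{eq:sharp}, the coefficient of $v$ in this identity is $\sum_jh^j\Omega_N[vy^j]=\ol z_N(\bk^\sharp;q)$. Since $v$ begins with $x$, we have $\Omega_N[vy^j]=Z_N^{(2)}(\bk,\{1\}^j)$. This is (ii).
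\end{proof}

\subsection{A recursion for the coefficients}\label{ss:recursion}

From now on, $G$, $\Phi$, and $\Psi$ denote the normalized series $GY^c$, $\Phi Y^c$, and $Y^{-c}\Psi Y^c$. The new $G$ is again a regular character, $\Phi=G^{\mathrm L}$, and $\cD G=\cD\Psi=0$. Equations \eqref{eq:curvature} and \eqref{eq:shape} remain true with $\Omega_N$ in place of $\Omega$. We expand everything in $u=1-t$; the substitution $t\mapsto Qt$ becomes $u\mapsto(u+h)/(1+h)$.

Put
\[
\beta(Y)\coloneqq\frac{Y^N-1}{N(Y-1)}=\sum_{n\geq0}\frac1N\binom N{n+1}(Y-1)^n.
\]
Then $G$ satisfies the following system:
\begin{gather}
A(t)a(t)G(t)=G(Qt)\Bigl(1+y\beta(Y)\,\Phi^{-1}\beta(tX)^{-1}(1-tX)^{-1}\Phi\Bigr),\label{eq:E1}\\
\bigl((1-u)\partial_u+\delta\bigr)G=0,\label{eq:E2}\\
G(1)[(1)*_+(\{1\}^{n-1})]=G(1)[y]\cdot G(1)[y^{n-1}]\qquad(n\geq2),\label{eq:E3}\\
\sum_{j\geq1}h^{j-1}G(1)[y^j]=0.\label{eq:E4}
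\end{gather}
Here $G(1)$ is the value at $t=1$, that is, at $u=0$. The last equation follows from Theorem \ref{thm:main} (ii) for $\bk=(2)$, because $\Omega_N[xy^j]=\Phi[y^j]=G(1)[y^j]$.

We show that this system determines $G$ in terms of $A(1)$. Give each of $u,x,y$ degree one. For $n\geq1$, let $V_n$ be the $\QQ$-span of the monomials $u^jw_{\bk}$ of degree $n$ with $j\geq0$ and $\bk\neq\varnothing$. Put $\sigma\coloneqq(u-x)^{-1}=\sum_{j\geq0}u^{-j-1}x^j$, and let $\partial_x$ be the derivation with $x\mapsto1$ and $y\mapsto0$. For $g=\sum_ju^jg_{(j)}$, put $\varphi_g\coloneqq\sum_jx^jg_{(j)}$.

\begin{Lem}\label{lem:rigid}
For every $n\geq1$, the linear map
\[
\ell_n(g)\coloneqq\Bigl(y\sigma(g-\varphi_g)-(gy-y\varphi_g)\sigma,\ \ (\partial_u+\partial_x)g,\ \ g_{(0)}[(1)*(\{1\}^{n-1})]\Bigr)
\]
is injective on $V_n$.
\end{Lem}

\begin{proof}
Suppose that $\ell_n(g)=0$. The first two components vanish separately on the part of $g$ of each depth $d\geq1$. Encode this part as a polynomial $\gamma(u,x_1,\dots,x_d)$ in commuting variables by $u^jw_{\bk}\mapsto u^jx_1^{k_1-1}\cdots x_d^{k_d-1}$. It is homogeneous of degree $n-d$. We claim that $\gamma=0$ if $d<n$.

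The second component says that $\gamma$ is invariant under simultaneous translation of its variables. The first says that
\[
\frac{\gamma(u,x_1,\dots,x_d)-\gamma(x_0,x_1,\dots,x_d)}{u-x_0}=\frac{\gamma(u,x_0,\dots,x_{d-1})-\gamma(x_0,x_1,\dots,x_d)}{u-x_d}.
\]
The left-hand side is a polynomial $\Gamma(u,x_0,\dots,x_d)$, symmetric in its first two variables. The numerator on the right must therefore vanish at $u=x_d$, which means that $\gamma$ is cyclically invariant. The right-hand side is then $\Gamma(x_d,u,x_0,\dots,x_{d-1})$. Thus $\Gamma$ is invariant under a full cycle and an adjacent transposition, so it is symmetric.

Since $\Gamma$ is a divided difference, its coefficient of $u^jx_0^lx_1^{m_1}\cdots x_d^{m_d}$ equals the coefficient of $u^{j+l+1}x_1^{m_1}\cdots x_d^{m_d}$ in $\gamma$. So a coefficient of $\Gamma$ is unchanged when we move a unit of exponent between the first two variables. By symmetry, the same holds for any two variables. Hence all monomials of degree $n-d-1$ have a common coefficient $\lambda$ in $\Gamma$. It follows that every monomial of degree $n-d$ divisible by $u$ has coefficient $\lambda$ in $\gamma$. By cyclic invariance, so does every monomial of degree $n-d$. Translation invariance gives $\gamma(1,\dots,1)=\gamma(0,\dots,0)=0$, so $\lambda=0$. This proves the claim.

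Consequently $g=\mu y^n$ for some $\mu\in\QQ$. The third component of $\ell_n(g)$ is then $n\mu$, so $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Write $G=1+\sum_{n\geq1}G_n$ with $G_n\in V_n\otimes\Lambda$. For the moment, regard $N$, the $\ol z_N(\bn;q)$, and the coefficients of $G_n$ as independent symbols of weights $1$, $\wt(\bn)$, and $n$, respectively. Let $\mathcal P_n$ be the space of power series in $h$ whose coefficient of $h^j$ is a polynomial over $\QQ$ in these symbols, of weight at most $n+j$. Call a series in $u^{\pm1},x,y$ \emph{controlled} if its monomials have non-negative degree and the coefficient of each monomial of degree $n$ lies in $\mathcal P_n$.

Products of controlled series are controlled. The series $G$, $\Phi^{\pm1}$, $A(1)$, and $\beta(Y)$ are controlled by their definitions. So is $G(Qt)$, which arises from $u\mapsto(u+h)/(1+h)$. So are $A(t)$ and $\beta(tX)^{-1}$, which arise from $A(1)$ and $\beta(X)^{-1}$ by the substitution $x\mapsto tX-1=x-u-ux$. Finally, $(1-tX)^{-1}$ has rational coefficients and equals $\sigma$, of degree $-1$, plus terms of non-negative degree. In \eqref{eq:E1} it is always accompanied by a factor $y$. Hence both sides of \eqref{eq:E1} are controlled.

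Modulo $h$ we have $G(Qt)=G(t)$. The part of degree $n$ of the difference of the two sides of \eqref{eq:E1} then involves only $G_1,\dots,G_n$, and the terms containing $G_n$ are
\[
(1+y\sigma)G_n-G_n(1+y\sigma)-y\sigma\varphi_{G_n}+y\varphi_{G_n}\sigma.
\]
This is the first component of $\ell_n(G_n)$. In the same way, the second component comes from the part of degree $n-1$ of \eqref{eq:E2}. The third comes from \eqref{eq:E3} if $n\geq2$ and from \eqref{eq:E4} if $n=1$. By Lemma \ref{lem:rigid}, we can choose finitely many coordinates of $\ell_n$ that are jointly injective, together with a left inverse over $\QQ$. Applying it gives equations
\begin{equation}\label{eq:recursion}
G_n=R_n+hS_n\qquad(n\geq1).
\end{equation}
They are the same for all $N$, the coordinates of $R_n$ and $hS_n$ lie in $\mathcal P_n$, and $R_n$ involves no $G_l$ with $l\geq n$.

These equations determine $G_n$ modulo $h^{j+1}$ from $G_1,\dots,G_{n-1}$ modulo $h^{j+1}$ and finitely many $G_l$ modulo $h^j$. By induction on $j$ and then on $n$, they have a unique solution in power series in $h$ whose coefficients are polynomials in the symbols $N$ and $\ol z_N(\bn;q)$. The same induction shows that the coordinates of $G_n$ in this solution lie in $\mathcal P_n$. The solution over $\Lambda$ is unique for the same reason, so it is the specialization of the symbolic one. Expanding products of the $\ol z_N(\bn;q)$ by $*_+$ does not increase the weight. We conclude that the coefficients of degree $n$ of $G$, and hence of $\Phi^{\pm1}$, lie in $\cZ_n$. Part (iii) now follows from
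\[
\frac{Y^N-1}N\,\Omega_N^{m-1}=y\,\beta(Y)\,\Phi^{-1}\,x^{m-1}\beta(X)^{m-1}\,\Phi.\qedhere
\]
\end{proof}

For example, at $q=\zeta_N$ one finds $G_1=0$ and $G_2=\frac14\ol z_N(2)(2yx-2uy-y^2)$. Up to terms of degree at least $4$, this gives
\begin{align*}
\Omega_N\big|_{q=\zeta_N}&=x+\frac{N-1}2x^2+\frac{(N-1)(N-2)}6x^3\\
&\quad-\frac{\ol z_N(2)}2(x^2y-2xyx+yx^2)-\frac{\ol z_N(2)}4(xy^2-y^2x).
\end{align*}
The quadratic relation with $\bk=(2)$, $\bl=(3)$, and $m=3$ then reads
\[
\ol z_N(2)+\frac{(N-1)(N-2)}3+\frac{(N-1)^2}4+(N-1)=\frac{N(N-1)}2.
\]
This recovers the value $\ol z_N(2)=-(N^2-1)/12$ given in \cite{btt}.

\section{Proof of Theorem \ref{thm:linear} and Corollary \ref{cor:finite}}\label{sec:linear}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
(a) By \eqref{eq:shape}, the character $\Psi Y^{-N}$ has the expansion
\[
\Psi Y^{-N}=1+DT+O(T^2),\qquad D\coloneqq(Y^N-1)(1+N\Omega_N)Y^{-N}.
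\]
Hence $D[\bk*_+\bl]=0$ for all non-empty $\bk$ and $\bl$, and so $D[\bv]=0$. If $\bn$ is bi-admissible, then $w_{\bn}$ ends with $x$, and therefore $D[\bn]=N^2Z_N^{(2)}(\bn)$. At $q=\zeta_N$ this equals $N^2\ol z_N(\bn^\sharp)$ by Theorem \ref{thm:main} (ii).

(b) Define a linear map $\partial$ on $\fH$ by $\partial(\bn,1)=\bn$, and by $\partial\bn=0$ if $\bn$ does not end with $1$. Then $1+\partial$ is the transpose of right multiplication by the character $Y$, so it respects $*_+$. In $\fH[[h]]$, it fixes $\bl$ and multiplies $\sum_jh^j(\bk,\{1\}^j)$ by $1+h$. Thus
\[
\bv\coloneqq\sum_{j\geq0}h^j\,(\bk,\{1\}^j)*_+\bl
\]
satisfies $\partial\bv=h\bv$. In other words, the coefficient of $(\bn,1)$ in $\bv$ is $h$ times that of $\bn$. Every index in $\bv$ has first entry at least $2$. It follows that $\bv=\sum_jh^j(\bv_0,\{1\}^j)$, where $\bv_0$ is the bi-admissible part of $\bv$. By Theorem \ref{thm:main} (ii), we get $Z_N^{(2)}(\bv)=\ol z_N(\bv_0^\sharp;q)=\ol z_N(\bv^\sharp;q)$. On the other hand, $Z_N^{(1)}$ vanishes on $(\bk,\{1\}^j)$ and on $\bl$, so $Z_N^{(2)}(\bv)=0$ by Theorem \ref{thm:main} (i).
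\end{proof}

Let us check that (a) is strictly stronger than Theorem \ref{thm:maesaka}. Call the weight minus the depth of an index its excess. Every index in $\bk*_+\bl$ has excess at least the sum of the excesses of $\bk$ and $\bl$. The index $(2)$ has excess $1$, and every other bi-admissible index has excess at least $2$. Moreover, $(2)*_+(2)=2(2,2)+(4)+(3)$. So for $k\geq3$, the index $\bn\coloneqq(2,\{1\}^{k-2},2)$ occurs in no product of two bi-admissible indices. Since $\bn^\sharp=(k)$, the value $\ol z_N(k)$ appears in no relation of Theorem \ref{thm:maesaka}.

Now let $S$ be the antipode of $\fH$. By its defining property, $\bn+S(\bn)$ is a linear combination of products of non-empty indices. By \cite{hi}, $S(\bn)$ is $(-1)^k$ times the sum over all ways of merging adjacent entries of $\overleftarrow{\bn}=\bn$ by the rule $(a)\circ(b)=(a+b)+(a+b-1)$. All the resulting indices are bi-admissible, so (a) applies to $\bn+S(\bn)$. For even $k\geq4$, it gives a relation in which $\ol z_N(k)$ has coefficient $2$.

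\begin{proof}[Proof of Corollary \ref{cor:finite}]
Put $k\coloneqq\wt(\bk)+\wt(\bl)$. In Theorem \ref{thm:main} (i), take $N=p$ and $q=\zeta_p$, multiply by $(1-\zeta_p)^{k-m}$, and reduce modulo $1-\zeta_p$. By (iii), the second sum and the indices of weight less than $k$ in $\bk*_+\bl$ contribute zero for all large $p$. This gives the first formula.

For the second, fix $p$ and $n\geq1$, and write $[l]\coloneqq(1-q^l)/(1-q)$. Take the sum of the terms with $j<n$ in Theorem \ref{thm:linear} (b) for $N=p$, and multiply it by $(1-q)^{k-2}$. Since $h=q^{-p}(1-q)[p]$, an index $\bn$ in $((\bk,\{1\}^j)*_+\bl)^\sharp$ contributes
\[
(q^{-p}[p])^j(1-q)^{k+j-2-\wt(\bn)}z_p(\bn;q),
\]
where the exponent of $1-q$ is non-negative. The sum therefore lies in the ring $\ZZ[q^{\pm1},[2]^{-1},\dots,[p-1]^{-1}]$. It vanishes to order at least $n$ at $\zeta_p$, so it is divisible by $[p]^n$ in that ring. Setting $q=1$ proves the formula modulo $p^n$.
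\end{proof}

\section{Proof of Theorem \ref{thm:tangent}}\label{sec:tangent}

Throughout this section we take $q=\zeta_N$. Thus $h=0$ and $\Psi[\bk]=\Psi_N(\bk;T)$.

\subsection{The limit}

Recall that $(\fH,*)$ is a polynomial ring in $(1)$ over the span of $\varnothing$ and the indices with last entry at least $2$; see \cite{ikz}. Let $\zeta^*(\bk;\tau)$ be the $*$-homomorphism that extends the multiple zeta values and sends $(1)$ to $\tau$. With our order of summation, \cite[Theorem 2.10]{btt} states that
\begin{equation}\label{eq:btt}
\lim_{N\to\infty}z_N(\bk)=\sum_{j=0}^r(-1)^{k_{j+1}+\dots+k_r}\zeta^*\Bigl(k_1,\dots,k_j;-\frac{\pi i}2\Bigr)\zeta^*\Bigl(k_r,\dots,k_{j+1};\frac{\pi i}2\Bigr).
\end{equation}

Put $\varepsilon\coloneqq2\pi i/N$. Since $(1-\zeta_N)/\varepsilon\to-1$, the sequence $\varepsilon^nc_N|_{q=\zeta_N}$ converges for every $(c_N)_N\in\cZ_n$. Replace $(u,x,y)$ by $(\varepsilon u,\varepsilon x,\varepsilon y)$ in all our series. By Section \ref{ss:recursion}, $G$ and $A$ then converge coefficientwise to series $G_\infty$ and $A_\infty$. Also $\Phi\to\varphi_{G_\infty}$, $a\to1+y\sigma$, $X^N\to e^{2\pi ix}$, $Y^N\to e^{2\pi iy}$, and $t^N\to e^{-2\pi iu}$.

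For $F\in1+\prod_{n\geq1}(V_n\otimes\CC)$, put
\[
\Theta_F\coloneqq1+(e^{2\pi iy}-1)\,\varphi_F^{-1}\bigl(1-e^{2\pi i(x-u)}\bigr)^{-1}\varphi_F.
\]
By \eqref{eq:shape}, the limit in Theorem \ref{thm:tangent} (a) exists and equals $\Theta_{G_\infty}[\bk]$. We pass to the limit in \eqref{eq:E1}, \eqref{eq:E2}, \eqref{eq:E4}, and the character property of $G(1)$. This shows that $F=G_\infty$ satisfies
\begin{equation}\label{eq:limit}
\begin{gathered}
A_\infty(1+y\sigma)F=F\,\Theta_F,\qquad(\partial_u+\partial_x)F=0,\\
F|_{u=0}\text{ is a $*$-character that vanishes on }(1).
\end{gathered}
\end{equation}
This system has at most one solution. Indeed, if two solutions first differ in degree $n$, then their difference in that degree lies in the kernel of $\ell_n$, by the computation preceding \eqref{eq:recursion}. This contradicts Lemma \ref{lem:rigid}.

We now exhibit a solution, using the factorization of regularized multitangent functions due to Bouillot \cite{b} (see also \cite{l}). Let $G_+(u)$ be the $*$-character, with values in meromorphic functions, given by
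\[
G_+[\bk]=\sum_{0<n_1<\cdots<n_r}\prod_{j=1}^r\frac1{(u+n_j)^{k_j}}\quad(k_r\geq2),\qquad G_+[y]=\sum_{n\geq1}\Bigl(\frac1{u+n}-\frac1n\Bigr).
\]
Put $G_-(u)[\bk]\coloneqq(-1)^{\wt(\bk)}G_+(-u)[\overleftarrow{\bk}]$. Then
\begin{equation}\label{eq:hurwitz}
\begin{gathered}
G_+(u-1)=(1+y\sigma)G_+(u),\qquad G_-(u+1)=G_-(u)(1+y\sigma),\\
(\partial_u+\partial_x)G_\pm=0.
\end{gathered}
\end{equation}
For $G_+$, these identities are immediate on $(1)$ and on the indices with $k_r\geq2$. They extend to $\fH$ because $1+y\sigma$ is a $*$-character and the transpose of $\partial_x$, namely $\bk\mapsto\sum_jk_j\cdot(k_1,\dots,k_j+1,\dots,k_r)$, is a derivation for $*$. The identities for $G_-$ follow by reversing indices.

Define
\[
\Theta\coloneqq e^{\pi iy}G_-(1+y\sigma)G_+.
\]
Splitting the sum $\Psi_{\bk}(u)$ according to the signs of the $n_j$ shows that $\Theta[\bk]=\Psi_{\bk}(u)$ for bi-admissible $\bk$.

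\begin{Lem}\label{lem:classical}
We have $\Theta=\Theta_{G_+}$ and $A_\infty=G_+e^{\pi iy}G_-$.
\end{Lem}

\begin{proof}
By \eqref{eq:hurwitz}, $\Theta$ has period $1$. Its poles are integers. As $|u|\to\infty$ in the strip $|\mathrm{Re}\,u|\leq1/2$, we have $G_+[y]=O(\log|u|)$, and for $k_r\geq2$,
\[
G_+[\bk]=O\Bigl(\sum_{n\geq1}\frac{(1+\log n)^{r-1}}{(n+|u|)^2}\Bigr)=O(|u|^{-1/2}).
\]
The series $e^{\tau y}$ is the $*$-character that sends $(1)$ to $\tau$ and kills the indices with $k_r\geq2$. Hence $G_\pm=\exp(G_\pm[y]\,y)+O(|u|^{-1/3})$ coefficientwise. Since $G_+[y]+G_-[y]=\pi\cot\pi u-1/u$, we see that $\Theta\to1$ as $\mathrm{Im}\,u\to+\infty$ and $\Theta\to e^{2\pi iy}$ as $\mathrm{Im}\,u\to-\infty$.

As in the proof of Proposition \ref{prop:shape}, with $x$ in place of $\xi$, there is $\alpha\in\CC\nc$ such that $\Theta-\alpha\sigma\varphi_{G_+}$ is holomorphic at $u=0$. The coefficients of
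\[
\Theta-2\pi i\,\alpha\bigl(1-e^{2\pi i(x-u)}\bigr)^{-1}\varphi_{G_+}
\]
are then entire and bounded, hence constant. The two limits show that this series equals $1$ and that $2\pi i\,\alpha\varphi_{G_+}=e^{2\pi iy}-1$. This proves the first identity.

Next, $A_\infty|_{u=0}[\bk]=(-1)^{\wt(\bk)}\lim_Nz_N(\overleftarrow{\bk})$ and $\sum_{\bk}\zeta^*(\bk;\tau)w_{\bk}=G_+(0)e^{\tau y}$. So \eqref{eq:btt} gives
\[
A_\infty|_{u=0}=G_+(0)e^{\pi iy/2}\cdot e^{\pi iy/2}G_-(0).
\]
Both sides of the second identity are power series in $u$ that are killed by $\partial_u+\partial_x$. They agree at $u=0$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangent} (a)]
By Lemma \ref{lem:classical},
\[
A_\infty(1+y\sigma)G_+=G_+\Theta=G_+\Theta_{G_+}.
\]
Thus $G_+$ solves \eqref{eq:limit}, and so $G_\infty=G_+$. Therefore $\Theta_{G_\infty}[\bk]=\Theta[\bk]=\Psi_{\bk}(u)$ for every bi-admissible $\bk$.
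\end{proof}

\subsection{The span}

With Theorem \ref{thm:main} at hand, we can adapt Hirose's argument from \cite[\S2.2]{h2}.

\begin{proof}[Proof of Theorem \ref{thm:tangent} (b)]
All objects in this proof are sequences indexed by $N$. Put $\psi_m\coloneqq N^mf_m(T)$. Let $\ol{\cZ}_n$ be the $\QQ$-span of the $\ol z_N(\bn)$ with $\wt(\bn)\leq n$. Let $\mathcal T_k$ be the $\QQ$-span of the $N^d\Psi_N(\bk;T)$ with $\bk$ bi-admissible and $d+\wt(\bk)\leq k$. For bi-admissible $\bk$, Theorem \ref{thm:main} gives
\begin{equation}\label{eq:triangular}
\Psi_N(\bk;T)\in\ol z_N(\bk^\sharp)\psi_2+\sum_{m\geq3}\ol{\cZ}_{\wt(\bk)-m}\psi_m.
\end{equation}
Since $N\in\ol{\cZ}_1$, it follows that $\mathcal T_k\subset\sum_{m\geq2}\ol{\cZ}_{k-m}\psi_m$. We prove the reverse inclusion by induction on $k$; both sides are zero for $k\leq1$.

Let $\theta\coloneqq t\partial_t=NT\partial_T$. The equation $\cD\Psi=0$ says that
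\[
\theta\Psi[\bk]=\sum_{j=1}^r\bigl((k_j-1)\Psi[\bk]+k_j\Psi[(k_1,\dots,k_j+1,\dots,k_r)]\bigr).
\]
Hence $\theta\mathcal T_{k-1}\subset\mathcal T_k$. Let $m\geq3$ and $g\in\ol{\cZ}_{k-m}$. By induction, $g\psi_{m-1}\in\mathcal T_{k-1}$, and so
\[
(m-1)g\psi_m=\bigl(\theta-(m-2)N\bigr)(g\psi_{m-1})\in\mathcal T_k.
\]
Now \eqref{eq:triangular} shows that $\ol z_N(\bk^\sharp)\psi_2\in\mathcal T_k$ for every bi-admissible $\bk$ of weight at most $k$. The corresponding $\bk^\sharp$ run over all indices of weight at most $k-2$. Thus $\ol{\cZ}_{k-2}\psi_2\subset\mathcal T_k$, which finishes the induction.
\end{proof}

\end{document}
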